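\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}
\title[Rational curves on very general elliptic surfaces]
{Rational curves on very general elliptic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Ulmer's theorem that every rational curve on
  a very general complex elliptic surface over $\P^1$ with a section and
  with $p_g\ge2$ is the zero section or lies in a singular fiber.
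  Explicit vector fields show that any other rational curve would
  satisfy an equation independent of the surface.  Specializing to a
  twist of a constant elliptic curve then gives a contradiction.
\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over $\C(t)$.  A natural way to look for
new points on $E$, without leaving the class of rational function
fields, is to replace $t$ by a non-constant rational function of a new
variable $u$.  Ulmer \cite{Ulm17} proved that for most $E$ no such
substitution produces a single non-zero point.  The purpose of this note
is to give a simpler proof.

The curve $E$ has an equation $y^2=x^3+A(t)x+B(t)$ with polynomial
coefficients.  Its \emph{height} is the least $d\ge0$ for which one can
arrange that $\deg A\le4d$ and $\deg B\le6d$.

\begin{thm}[Ulmer]\label{thm:main}
  Let $d\ge3$ and let $E/\C(t)$ be very general among elliptic curves of
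  height $d$.  Then $E(L)=0$ for all finite extensions $L/\C(t)$ with
  $L\cong\C(u)$.
\end{thm}

As usual, ``very general'' allows us to discard countably many proper
closed subsets of the moduli space; see Subsection~\ref{ss:vg}.

We will work with the smooth, relatively minimal elliptic surface
$\pi:\EE\to\P^1$ whose generic fiber is $E$.  A \emph{rational curve} is
an irreducible curve birational to $\P^1$, and a \emph{rational
multisection} is a closed rational curve in $\EE$ which dominates the
base.  A non-zero point of $E$ over an extension $\C(u)$ of $\C(t)$ is
the same thing as a morphism $\P^1\to\EE$ whose image is a rational
multisection other than the zero section.  Since the smooth fibers of
$\pi$ have genus one, Theorem~\ref{thm:main} can be restated as follows.

\begin{thm}[Ulmer]\label{thm:surface}
  Let $\EE\to\P^1$ be very general among elliptic surfaces with section
  of height $d\ge3$, that is, with $p_g=d-1\ge2$.  Then a rational curve
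  on $\EE$ is either the zero section or a component of a singular
  fiber.
\end{thm}

The absence of non-zero sections is an earlier result of Cox
\cite{Cox90}.  Particular surfaces without rational multisections come
from a construction of Bogomolov and Tschinkel \cite[Rmk.~6.11]{BT07}.
Neither result is used here.

Ulmer's proof has two halves.  Following a suggestion of Voisin, he first
shows that a family of rational multisections is tangent to a certain
distribution, and hence comes from a single ``universal'' curve.  The
distribution is computed from the description by Cox and Donagi
\cite{CD86} of the infinitesimal period map in terms of a Jacobian ring,
and its first integrals are verified by a further calculation.  He then
excludes the universal curve by a case analysis which uses the branching
of the $j$-map, irreducibility theorems of Pakovich \cite{Pak11} for
fiber products, and the Riemann--Hurwitz formula.

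We keep this plan, and Proposition~\ref{prop:G} below is a form of
Ulmer's intermediate result, but we replace both arguments.  The first
half becomes one degree count, applied to vector fields which can be
written down at sight.  The second half becomes a specialization to a
curve of genus one.  Beyond the existence of parameter spaces, we use
only the canonical class of $\EE$ and the structure of ruled surfaces.

Vector fields with low order poles on a universal family go back to
Clemens \cite{Cle86}, Ein \cite{Ein88}, and Voisin \cite{Voi96}, and
Lemma~\ref{lemma:tangent} is an instance of their method.  Our fields
$\alpha_i$ and $\beta_i$ are the one-variable case of those used by Siu
\cite{Siu04} and P\u{a}un \cite{Pau08}.  Coskun and Riedl \cite[\S2]{CR19}
also use tangency to show that a family of curves is a union of fibers of
an evaluation map.  Quadratic twists of constant curves serve as explicit
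examples, for a different problem, in work of Ulmer and Urz\'ua
\cite{UU22}.

Section~\ref{s:heuristics} explains the idea informally.  The proof
occupies Sections~\ref{s:setup}--\ref{s:contradiction}, and
Section~\ref{s:remarks} contains two remarks on it.

\section{Heuristics}\label{s:heuristics}
This section is motivation only, and nothing later depends on it.

Suppose that a rational multisection $C$, of degree $e$ over the base,
follows every deformation of $\EE$.  Adding a multiple of $t-t_0$ to $A$
or to $B$ does not change the fiber over $t_0$, so we may ask how the
points of $C$ in that fiber move.  As $t_0$ varies, their velocities form
a section of the normal sheaf of $C$.  This section has at worst simple
poles along the fiber at infinity, because $t-t_0$ is linear in $t_0$.
But the normal sheaf has degree $-2-(d-2)e$, and for $d\ge3$ this remains
negative when $e$ is added to it.  So the points should not move at all.

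Thus $C$ should be given by a rule which selects finitely many points on
an elliptic curve, knowing only that curve.  Such a rule can be applied
to any surface we like.  On the twist of a constant curve by a polynomial
$g(t)$, it selects either points of order two or copies of the curve
$w^2=g(t)$, and the latter need not be rational.

\section{Set up and strategy}\label{s:setup}
Fix $d\ge3$.  Assuming that Theorem~\ref{thm:surface} fails, we construct
in this section a hypersurface in an affine space which is swept out by
rational multisections.  The next section restricts its equation, and the
one after that shows that no such equation is possible.

\subsection{}
Let $V$ be the vector space, of dimension $n=10d+2$, of pairs $v=(A,B)$
with $A=\sum_{i=0}^{4d}a_it^i$ and $B=\sum_{i=0}^{6d}b_it^i$.  Let $x,y$
be affine coordinates on $\P^2$, and let $P$ be the $\P^2$-bundle over
$\P^1$ obtained from two copies of $\A^1\times\P^2$ by the gluing
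$(t',x',y')=(t^{-1},t^{-2d}x,t^{-3d}y)$.  The equation
\begin{equation}\label{eq:W}
  y^2=x^3+A(t)x+B(t)
\end{equation}
defines a projective surface $\EE_v\subset P$.

Let $V^o\subset V$ be the open set where $4A^3+27B^2$ has $12d$ distinct
roots.  It contains $(1,t^{6d})$, so it is not empty.  For $v\in V^o$,
the surface $\EE_v$ is a smooth, relatively minimal elliptic surface of
height $d$, and its canonical class is $d-2$ times the class of a fiber
\cite[Lecture~III]{Mir89}.  These surfaces form a smooth projective
family $\XX\to V^o$, with $\XX\subset V^o\times P$ of dimension $n+2$.
Let $F\subset\XX$ be the divisor $t=\infty$.  Since $K_\XX$ restricts to
$K_{\EE_v}$, we have
\begin{equation}\label{eq:K}
  K_\XX|_{\EE_v}\sim(d-2)F|_{\EE_v}.
\end{equation}

\subsection{}\label{ss:vg}
Consider pairs $(v,\phi)$, where $v\in V^o$ and $\phi:\P^1\to\EE_v$ is a
morphism whose image lies neither in a fiber nor in the zero section.
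They form an open subset of a relative Hom scheme, and so are
parameterized by countably many irreducible quasi-projective varieties
$H_m$ \cite[I.1.10]{Kol96}.  We will prove that no $H_m$ dominates $V^o$.

This implies Theorem~\ref{thm:surface}.  Indeed, it shows that the set
$\Sigma\subset V^o$ of parameters for which some $\phi$ exists lies in a
countable union of proper closed subsets.  Now $V^o$ dominates the
irreducible moduli space $\MM_d$ of elliptic surfaces with section of
height $d$ \cite{Mir81}, and $\Sigma$ is a union of fibers of
$V^o\to\MM_d$.  If some $H_m$ dominated $\MM_d$, then $\Sigma$ would
contain a non-empty open set, which is impossible since $\C$ is
uncountable.  So the conclusion of the theorem also holds at a very
general point of $\MM_d$.

Suppose from now on that some $H_m$ does dominate $V^o$.  After cutting
it down to dimension $n$ and shrinking, we obtain an irreducible variety
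$S$, \'etale over $V^o$, and a morphism
\[
  \Phi:S\times\P^1\longrightarrow\XX
\]
over $V^o$ which maps each $\{s\}\times\P^1$ onto a rational multisection
other than the zero section.  The fibers of $\Phi$ are finite, so its
image has dimension $n+1$.

\subsection{}
Let $\UU\subset V\times\A^3$ be the affine hypersurface \eqref{eq:W},
taken over \emph{all} of $V$.  Over $V^o$ it is the complement in $\XX$
of $F$ and the zero sections.  Put $a=A(t)$.  We can recover $a_0$ from
$a$, and $b_0$ from \eqref{eq:W}, so $\UU$ is an affine space with
coordinates
\begin{equation}\label{eq:coords}
  x,\ y,\ a,\ t,\ a_1,\dots,a_{4d},\ b_1,\dots,b_{6d}.
\end{equation}
Let $R$ be the closure in $\UU$ of $\UU\cap\Phi(S\times\P^1)$.  It is an
irreducible hypersurface, hence the zero set of an irreducible polynomial
$G$ in the variables \eqref{eq:coords}.  For $v\in V$, write
$R_v\subset\A^3$ for the fiber of $R$ over $v$.  We record the properties
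of $R$ which come directly from its construction.

\begin{prop}\label{prop:R}
  The projection $R\to V\times\A^1_t$ is dominant.  For all $v$ in some
  non-empty open set $V'\subset V$, the fiber $R_v$ is a finite union of
  rational curves.
\end{prop}

\begin{proof}
  The first assertion holds because $S$ dominates $V$ and multisections
  dominate the base.  For the second, the image of $\Phi$ contains a
  dense open subset of $R$.  The complement of this subset has dimension
  at most $n$, so it meets a general $R_v$ in a finite set.  The rest of
  $R_v$ is covered by the curves $\Phi(\{s\}\times\P^1)$ for the finitely
  many $s$ over $v$.  Finally, $R_v$ has no isolated points, being cut
  out of $\A^3$ by two equations.
\end{proof}

\section{Constructing vector fields}\label{s:fields}
Our goal in this section is to show that $G$ involves only $x$, $y$, and
$a$.  The following lemma is where we need $d\ge3$.

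\begin{lemma}\label{lemma:tangent}
  A vector field $\xi$ on $\XX$ which is regular except for at most a
  simple pole along $F$ is tangent to $R$.  In other words, $\xi G$
  vanishes on $R\cap\XX$.
\end{lemma}

\begin{proof}
  The wedge product of $\bigwedge^{n+1}d\Phi$ with $\Phi^*\xi$ is a
  global section of the line bundle
  \[
    K_{S\times\P^1}\otimes\Phi^*\bigl(K_\XX^{-1}(F)\bigr).
  \]
  Let $e\ge1$ be the degree of $\{s\}\times\P^1$ over the $t$-line.  By
  \eqref{eq:K}, the degree of this bundle on $\{s\}\times\P^1$ is
  \[
    -2-(d-2)e+e=-2-(d-3)e<0.
  \]
  This holds for every $s$, so the section is zero.  At a general point
  of $S\times\P^1$, generic smoothness shows that $d\Phi$ is an
  isomorphism onto the tangent space of $R$.  The vanishing of the wedge
  product says that $\xi$ lies in this tangent space.
\end{proof}

\subsection{}
Using the coordinates $a_i,b_i,t,x,y$, define vector fields on
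$V\times P$ by
\begin{align*}
  \alpha_i&=\partial_{a_i}-t\,\partial_{a_{i-1}}\qquad(1\le i\le4d),\\
  \beta_i&=\partial_{b_i}-t\,\partial_{b_{i-1}}\qquad(1\le i\le6d),\\
  \tau&=\partial_t-\sum_{i\ge1}ia_i\,\partial_{a_{i-1}}
        -\sum_{i\ge1}ib_i\,\partial_{b_{i-1}},\\
  \varepsilon&=2x\,\partial_x+3y\,\partial_y
        +4\sum_{i\ge0}a_i\,\partial_{a_i}+6\sum_{i\ge0}b_i\,\partial_{b_i}.
\end{align*}
The last two generate translation in $t$ and the usual rescaling of a
Weierstrass equation.

Visibly, $\alpha_i$ and $\beta_i$ are regular except for a simple pole
along $t=\infty$.  The fields $\tau$ and $\varepsilon$ are regular
everywhere: $x\partial_x$ and $y\partial_y$ are regular on $\P^2$ and
unchanged by the gluing, and in the second chart
$\partial_t=-t'(t'\partial_{t'}+2d\,x'\partial_{x'}+3d\,y'\partial_{y'})$.

Each of $\alpha_i$, $\beta_i$, $\tau$ annihilates all four functions $x$,
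$y$, $A(t)$, $B(t)$, while $\varepsilon$ multiplies them by $2$, $3$,
$4$, $6$ respectively.  Hence all of these fields are tangent to the
hypersurface \eqref{eq:W}, and Lemma~\ref{lemma:tangent} applies to their
restrictions to $\XX$.

\begin{prop}\label{prop:G}
  The polynomial $G$ lies in $\C[x,y,a]$, and it is homogeneous when $x$,
  $y$, $a$ are given weights $2$, $3$, $4$.
\end{prop}

\begin{proof}
  We work on $\UU$ in the coordinates \eqref{eq:coords}.  There our
  vector fields are given by the formulas above, with the terms in
  $\partial_{a_0}$ and $\partial_{b_0}$ deleted and with $4a\,\partial_a$
  added to $\varepsilon$.  If $\xi$ is any one of them, then the
  polynomial $\xi G$ vanishes on $R$ by Lemma~\ref{lemma:tangent}, so $G$
  divides $\xi G$.

  A polynomial can divide one of its partial derivatives only if that
  derivative is zero.  Since $\alpha_1G=\partial_{a_1}G$, we get
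  $\partial_{a_1}G=0$.  Then $\alpha_2G=\partial_{a_2}G$, so
  $\partial_{a_2}G=0$, and by induction $G$ involves none of the $a_i$.
  The fields $\beta_i$ show in the same way that it involves none of the
  $b_i$.  Now $\tau G=\partial_tG$, so $G$ does not involve $t$ either.

  Finally, $\varepsilon G=(2x\partial_x+3y\partial_y+4a\partial_a)G$ is
  divisible by $G$ and has degree at most $\deg G$.  It is therefore a
  constant multiple of $G$, which means that all monomials of $G$ have
  the same weight.
\end{proof}

\section{Reaching a contradiction}\label{s:contradiction}
Proposition~\ref{prop:G} describes $R_v$ for every $v\in V$, however
degenerate.  To exploit this, we use the familiar fact that rational
curves specialize to rational curves, in the following form.

\begin{lemma}\label{lemma:specialize}
  For every $v\in V$, every one-dimensional irreducible component $C$ of
  $R_v$ is rational.
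\end{lemma}

\begin{proof}
  Choose a line $\ell\subset V$ through $v$ which meets $V'$.  The part
  of $R$ over $\ell$ is cut out of $\ell\times\A^3$ by two equations, so
  an irreducible component $Y$ of it which contains $C$ has dimension at
  least $2$.  Since $C$ is a component of $R_v$, the variety $Y$ is not
  contained in $R_v$, so it dominates $\ell$.  By
  Proposition~\ref{prop:R}, $Y$ is a surface whose general fiber over
  $\ell$ is a union of rational curves.

  Let $\tilde Y$ be a desingularization of the closure of $Y$ in
  $\P^1\times\P^3$.  The Stein factorization of $\tilde Y\to\P^1$ fibers
  $\tilde Y$ over a smooth curve with general fiber $\P^1$.  Such a
  fibration is obtained from a $\P^1$-bundle by successively blowing up
  points \cite[V.4]{BHPV04}, so all components of all its fibers are
  rational.  One of these components dominates $C$, and L\"uroth's
  theorem shows that $C$ is rational.
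\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:surface}]
  Let $Z\subset\A^3$ be the irreducible surface $G(x,y,a)=0$, and define
  \[
    \mu:Z\to\A^2,\qquad\mu(x,y,a)=(a,\ y^2-x^3-ax).
  \]
  For any $v=(A,B)$, the fiber of $R_v\to\A^1_t$ over $t$ is identified
  with $\mu^{-1}(A(t),B(t))$.  As $R$ dominates $V\times\A^1_t$, the map
  $\mu$ is dominant, and hence generically finite.  Put $g=t^3-1$.

  If $Z$ is the plane $y=0$, take $v=(0,g)$.  Then $R_v$ is the curve
  $x^3+t^3=1$, which has genus one.  This contradicts
  Lemma~\ref{lemma:specialize}.

  Otherwise, choose a point $(x_0,y_0,p)\in Z$ with $y_0\ne0$, general
  enough that the fiber of $\mu$ over its image $(p,q)$ is finite.  Take
  \[
    v=(pg^2,\ qg^3),
  \]
  which lies in $V$ because $6\le4d$ and $9\le6d$.  Since $G$ is
  homogeneous, for each $w\ne0$ the map $(x,y,a)\mapsto(w^2x,w^3y,w^4a)$
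  carries $\mu^{-1}(p,q)$ bijectively onto $\mu^{-1}(pw^4,qw^6)$.  Taking
  $w^2=g(t)$, we see that $R_v\to\A^1_t$ has finite fibers where
  $g(t)\ne0$, and that $R_v$ contains the image of the genus one curve
  $w^2=t^3-1$ under
  \[
    (t,w)\longmapsto(t,\ x_0w^2,\ y_0w^3).
  \]
  The closure $C$ of this image dominates $\A^1_t$, so by the finiteness
  just noted it is a component of $R_v$.  The displayed map is birational
  onto $C$, because $w=y/(y_0g(t))$.  Thus $C$ has genus one, again
  contradicting Lemma~\ref{lemma:specialize}.

  Therefore no $H_m$ dominates $V^o$, and both theorems follow as
  explained in Subsection~\ref{ss:vg}.
\end{proof}

\section{Further remarks}\label{s:remarks}

\subsection{}
Ulmer's distribution has two first integrals, the $j$-invariant and
$k=xA/B$, and he remarks in \cite[\S5]{Ulm17} that a conceptual
explanation would be desirable.  The proof above offers one.  At a
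general point of $\UU$, the fields $\alpha_i,\beta_i,\tau,\varepsilon$
span the tangent space to the fiber of the rational map
\[
  \UU\dashrightarrow\P(2,3,4),\qquad(A,B,t,x,y)\longmapsto[x:y:A(t)].
\]
This map remembers only the isomorphism class of the fiber together with
the point on it.  The function field of its target is generated by
$A/x^2$ and $B/x^3$, or equally by $j$ and $k$.

\subsection{}
Section~\ref{s:contradiction} needs only $d\ge2$.  For $d=2$, the degree
computed in Lemma~\ref{lemma:tangent} is $e-2$, which is negative exactly
when $e=1$.  So the same argument recovers the known fact that a very
general elliptic K3 surface with a section has no other sections, and it
places no restriction on rational multisections of degree $e\ge2$ on such
a surface.

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.

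\bibitem[BT07]{BT07}
F.~Bogomolov and Yu.~Tschinkel,
\emph{Algebraic varieties over small fields},
Diophantine geometry, CRM Series, vol.~4, Ed. Norm., Pisa, 2007, 73--91.

\bibitem[Cle86]{Cle86}
H.~Clemens, \emph{Curves on generic hypersurfaces},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem[CR19]{CR19}
I.~Coskun and E.~Riedl,
\emph{Algebraic hyperbolicity of very general surfaces},
arXiv:1912.07689.

\bibitem[Cox90]{Cox90}
D.~Cox, \emph{The Noether--Lefschetz locus of regular elliptic surfaces
with section and $p_g\ge2$},
Amer. J. Math. \textbf{112} (1990), 289--329.

\bibitem[CD86]{CD86}
D.~Cox and R.~Donagi, \emph{On the failure of variational Torelli for
regular elliptic surfaces with a section},
Math. Ann. \textbf{273} (1986), 673--683.

\bibitem[Ein88]{Ein88}
L.~Ein, \emph{Subvarieties of generic complete intersections},
Invent. Math. \textbf{94} (1988), 163--169.

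\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, Berlin, 1996.

\bibitem[Mir81]{Mir81}
R.~Miranda, \emph{The moduli of Weierstrass fibrations over $\P^1$},
Math. Ann. \textbf{255} (1981), 379--394.

\bibitem[Mir89]{Mir89}
R.~Miranda, \emph{The basic theory of elliptic surfaces},
ETS Editrice, Pisa, 1989.

\bibitem[Pak11]{Pak11}
F.~Pakovich, \emph{Algebraic curves $P(x)-Q(y)=0$ and functional
equations}, Complex Var. Elliptic Equ. \textbf{56} (2011), 199--213.

\bibitem[P\u{a}u08]{Pau08}
M.~P\u{a}un, \emph{Vector fields on the total space of hypersurfaces in
the projective space and hyperbolicity},
Math. Ann. \textbf{340} (2008), 875--892.

\bibitem[Siu04]{Siu04}
Y.-T.~Siu, \emph{Hyperbolicity in complex geometry},
The legacy of Niels Henrik Abel, Springer, Berlin, 2004, 543--566.

\bibitem[Ulm17]{Ulm17}
D.~Ulmer, \emph{Rational curves on elliptic surfaces},
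J. Algebraic Geom. \textbf{26} (2017), 357--377.  Section numbers refer
to arXiv:1407.7845.

\bibitem[UU22]{UU22}
D.~Ulmer and G.~Urz\'ua, \emph{Transversality of sections on elliptic
surfaces with applications to elliptic divisibility sequences and
geography of surfaces},
Selecta Math. (N.S.) \textbf{28} (2022), Paper No.~25.

\bibitem[Voi96]{Voi96}
C.~Voisin, \emph{On a conjecture of Clemens on rational curves on
hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\end{thebibliography}

\end{document}
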